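\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rep}{\hookrightarrow}
\newcommand{\bong}[1]{{\prec}\,#1\,{\succ}}

\begin{document}
\title[Representations of hermitian lattices]{On representations of hermitian lattices over ramified dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a ramified quadratic extension of dyadic local fields. We give necessary and sufficient conditions for one hermitian $\OO_E$-lattice to be represented by another, with no restriction on the lattices or on the extension. This settles the case of the local representation problem for hermitian lattices left open by Johnson in 1968. As applications, we classify the $n$-universal lattices and prove that representations descend along extensions of odd degree.
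\end{abstract}
\maketitle

\section{Introduction}
The integral representation problem over a local field asks for conditions, in terms of computable invariants, under which one lattice embeds isometrically into another. For quadratic lattices it was solved by O'Meara \cite{OM} when $2$ is a unit or a prime. After partial results of Riehm \cite{Riehm}, the general dyadic case was solved by Beli \cite{Beli06,Beli19} by means of his bases of norm generators (BONGs).

For hermitian lattices relative to a quadratic extension $E/F$, Jacobowitz \cite{Jac} found the isometry classification in 1962. In 1968 Johnson \cite{Joh} solved the representation problem when $E/F$ is unramified or $F$ is non-dyadic; in the ramified dyadic case his results are partial. Later work on that case includes formulas for local densities \cite{Cho} and generators of unitary groups \cite{BHM}. Recently Hu and Lourdeaux \cite{HL} studied representations and $n$-universality of hermitian lattices, and in particular classified the $n$-universal lattices in the ramified non-dyadic case. To our knowledge, no criterion for an arbitrary pair of lattices has been given in the ramified dyadic case.

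We give such a criterion in Theorem \ref{thm:main}. Our invariants are the hermitian counterparts of Beli's. The normal form, the replacement principle (Lemma \ref{lem:replace}), the shape of condition (i) below and the plan of descending through intermediate lattices are all modelled on his work \cite{Beli03,Beli19}. However, no result on quadratic lattices is used, and the proof needs only basic facts about local fields.

Throughout, $F$ is a non-archimedean local field of residue characteristic $2$, of characteristic $0$ or $2$, and $E/F$ is a ramified separable quadratic extension with involution $c\mapsto\bar c$, trace $\Tr$ and norm $\Nm$. Let $\OO=\OO_E$ and $\OO_F$ be the valuation rings, with maximal ideals $\PP=\Pi\OO$ and $\pp=\pi\OO_F$, where $\pi=\Nm\Pi$. Let $\ord$ and $v$ be the normalized valuations of $F$ and $E$, so that $v(c)=\ord(\Nm c)$. The different of $E/F$ is $\PP^{f}$ with $f\ge2$. Let $\eta:F^\times\to\{\pm1\}$ be the character with kernel $\Nm E^\times$.

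A \emph{lattice} is a free $\OO$-module $M$ of finite rank with a non-degenerate $E$-valued hermitian form $h$, linear in the first variable. We put $h(x)=h(x,x)$. We write $N\rep M$ if $M$ \emph{represents} $N$, that is, if $N$ is isometric to a sublattice of $M$. The orders of the norm and of the scale of $M$ are
\[
\nu(M)=\min_{x\in M}\ord h(x),\qquad \sigma(M)=\min_{x,y\in M}v(h(x,y)).
\]
A vector $x\in M$ with $\ord h(x)=\nu(M)$ is a \emph{norm generator}.

A \emph{block} is either a lattice of rank one (a \emph{line}) or a lattice $J$ of rank two with $\sigma(J)<2\nu(J)$ (a \emph{plane}). For a block $J$, put $\nu'(J)=\sigma(J)-\nu(J)$. A splitting $M=J_1\perp\dots\perp J_l$ into blocks is \emph{good} if both $\nu(J_k)$ and $\nu'(J_k)$ are non-decreasing in $k$. Every lattice has a good splitting, and the proof of Lemma \ref{lem:exist} shows how to compute one.

Given a good splitting, choose a norm generator $x$ in each block. If the block is a plane, follow $x$ by a generator of the projection of that plane onto $x^\perp$. This gives an orthogonal basis $x_1,\dots,x_m$ of $EM$, which we call a \emph{good BONG} of $M$. With $a_i=h(x_i)$, we write $M\cong\bong{a_1,\dots,a_m}$ and put
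\[
R_i(M)=\ord a_i,\qquad \eps_i(M)=\eta\big((-1)^{\lfloor i/2\rfloor}a_1\cdots a_i\big),\qquad \eps_0(M)=1.
\]

\begin{thm}\label{thm:main}
Let $M\cong\bong{a_1,\dots,a_m}$ and $N\cong\bong{b_1,\dots,b_n}$ with $n\le m$. Put $R_i=\ord a_i$ and $S_i=\ord b_i$, with the conventions $R_i=\infty$ for $i>m$ and $S_0=-\infty$. Then $N\rep M$ if and only if the following conditions hold for all $1\le i\le n$.
\begin{enumerate}
\item[\rm(i)] $R_i\le S_i$ or $R_i+R_{i+1}\le S_{i-1}+S_i$.
\item[\rm(ii)] If
\begin{equation}\label{eq:critical}
R_{i+1}-S_i\ge f\quad\text{and}\quad R_{i+1}+R_{i+2}>S_{i-1}+S_i,
\end{equation}
then $\eps_i(M)=\eps_i(N)$, that is, $a_1\cdots a_i\,b_1\cdots b_i\in\Nm E^\times$.
\end{enumerate}
\end{thm}

An index $i$ satisfying \eqref{eq:critical} will be called \emph{critical} for $(M,N)$. We fix a unit $\omega\in\OO_F^\times$ with $\eta(\omega)=-1$.

\begin{re}
(i) If $n=m$, then $m$ is critical, and condition (ii) at $m$ says that $EN\cong EM$.

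(ii) The second inequality in \eqref{eq:critical} cannot be omitted. For $N=\bong{\pi,-\pi^{1-f}}$ and $M=\bong{1,-\omega\pi^{1-f}}\perp N$, we have $R_3-S_2=f$ but $\eps_2(M)\ne\eps_2(N)$.
\end{re}

We give two applications. Call $M$ \emph{integral} if $\nu(M)\ge0$ and \emph{classic} if $\sigma(M)\ge0$. An integral (resp.\ classic) lattice is \emph{$n$-universal} (resp.\ \emph{classic $n$-universal}) if it represents every integral (resp.\ classic) lattice of rank $n$; see \cite{HeHu} for $n$-universal quadratic lattices. Put
\[
\mathbf H=\bong{1,-\pi^{-f}},\qquad \mathbf A=\bong{1,-\omega\pi^{1-f}},\qquad \mathbf P=\bong{\pi,-\pi^{-1}},
\]
and let exponents denote orthogonal powers.

\begin{thm}\label{thm:universal}
Let $n\ge1$, and let $M\cong\bong{a_1,\dots,a_m}$ be integral (resp.\ classic), with $R_i=\ord a_i$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $M$ is $n$-universal (resp.\ classic $n$-universal).
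\item[\rm(ii)] $M$ represents the two lattices in the appropriate row of the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{integral, $n$ odd}&\mathbf H^{(n-1)/2}\perp\langle1\rangle&\mathbf H^{(n-1)/2}\perp\langle\omega\rangle\\
\text{integral, $n$ even}&\mathbf H^{n/2}&\mathbf H^{(n-2)/2}\perp\mathbf A\\
\text{classic, $n$ odd}&\langle1\rangle^n&\langle1\rangle^{n-1}\perp\langle\omega\rangle\\
\text{classic, $n$ even}&\langle1\rangle^n&\mathbf P^{n/2}.
\end{array}
\]
\item[\rm(iii)] We have $m\ge n+1$, $R_i=0$ for odd $i\le n$, and $R_i=-f$ (resp.\ $R_i=0$) for even $i\le n$. Moreover, $R_{n+1}=0$ if $n$ is even, and $R_{n+1}<f$ if $n$ is odd.
\end{enumerate}
\end{thm}

The second application is a hermitian analogue of the local arithmetic Springer theorem for quadratic lattices \cite{Xu,He}.

\begin{thm}\label{thm:springer}
Let $F'/F$ be a field extension of odd degree and let $E'=EF'$. If $M\otimes_{\OO}\OO_{E'}$ represents $N\otimes_{\OO}\OO_{E'}$, then $M$ represents $N$.
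\end{thm}

Section \ref{sec:pre} develops good BONGs. Section \ref{sec:nec} shows that the conditions of Theorem \ref{thm:main} are necessary. In Section \ref{sec:suf} we construct some elementary representations, and in Section \ref{sec:proof} we compose them to prove sufficiency. Theorems \ref{thm:universal} and \ref{thm:springer} are deduced in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}
We use the following standard facts \cite[Chapters III and V]{Serre}. We have $v(\Pi-\bar\Pi)=f$ and
\begin{equation}\label{eq:trace}
\Tr(\PP^k)=\pp^{\lfloor (k+f)/2\rfloor}\qquad(k\in\mathbb Z).
\end{equation}
The character $\eta$ is trivial on $1+\pp^f$ and non-trivial on $1+\pp^{f-1}$. The fields $E$ and $F$ have the same residue field, on which $\Nm$ induces the bijection $c\mapsto c^2$. Hence every $a\in F^\times$ is congruent to a norm modulo $a\pp$.

Since $\Tr h(x,y)=h(x+y)-h(x)-h(y)$, formula \eqref{eq:trace} gives
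\begin{equation}\label{eq:ns}
\sigma(M)\le2\nu(M)\le\sigma(M)+f.
\end{equation}
The dual of $M$ is $M^\#=\{x\in EM: h(x,M)\subseteq\OO\}$. For lattices of equal rank, $N\rep M$ is equivalent to $M^\#\rep N^\#$. A lattice is \emph{modular} if its Gram matrix is a power of $\Pi$ times a matrix invertible over $\OO$. A modular sublattice $P\subseteq M$ with $\sigma(P)=\sigma(M)$ is an orthogonal summand of $M$.

In a Gram matrix of a plane $J$, the diagonal entries have $v>\sigma(J)$, so the other two entries have $v=\sigma(J)$. Thus every block $J$ is modular, and $J^\#=\Pi^{-\sigma(J)}J$ is a block with
\begin{equation}\label{eq:dualblock}
\nu(J^\#)=-\nu'(J),\qquad \nu'(J^\#)=-\nu(J).
\end{equation}

\begin{lem}\label{lem:plane}
Let $J$ be a plane with norm generator $x$, and let $x'$ generate the projection of $J$ onto $x^\perp$. Put $a=h(x)$, $a'=h(x')$ and $g=\nu(J)-\nu'(J)$.
\begin{enumerate}
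\item[\rm(i)] We have $J=\OO x+\OO(cx+x')$ with $v(c)=-g$, and $\ord a'=\nu'(J)$. Moreover $0<g\le f$, and $\eta(-aa')=1$ if $g=f$.
\item[\rm(ii)] The vectors $x'/a'$, $x/a$ form a good BONG of $J^\#$.
\end{enumerate}
Conversely, let $a,a'\in F^\times$ and $g=\ord(a/a')$. If $0<g<f$, or if $g=f$ and $\eta(-aa')=1$, then the pair $a,a'$ arises in this way from a plane.
\end{lem}
\begin{proof}
(i) A norm generator is primitive, so $J=\OO x+\OO y$ with $y=cx+x'$ for some $c\in E$. From $v(ca)=\sigma(J)$ we get $v(c)=-g$, and $0<g\le f$ by \eqref{eq:ns}. The remaining assertions follow from
\[
a'=h(y)-a\Nm c\in-a\Nm(c)(1+\pp^g).
\]

(ii) The vector $x'/a'$ lies in $J^\#$, and it is a norm generator by \eqref{eq:dualblock}. The projection of $J^\#$ onto $Ex$ is the dual of $J\cap Ex=\OO x$.

For the converse, the hypothesis gives $c\in E$ with $\Nm c\in(-a'/a)(1+\pp^g)$. Take orthogonal vectors $x,x'$ with values $a,a'$, and put $y=cx+x'$. Then $h(y)\in a\OO_F$, and $\Tr(ca\OO)\subseteq a\OO_F$ by \eqref{eq:trace}. So $x$ is a norm generator of $\OO x+\OO y$, and this lattice is a plane since $v(c)<0$.
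\end{proof}

\begin{lem}\label{lem:exist}
Every lattice has a good splitting.
\end{lem}
\begin{proof}
If $\sigma(M)=2\nu(M)$, then a norm generator spans an orthogonal summand. Otherwise, two vectors $x,y$ with $v(h(x,y))=\sigma(M)$ span a plane that is an orthogonal summand. So $M$ splits into blocks. Choose such a splitting for which the non-negative integer $w=\sum_J(2\nu(J)-\sigma(J))$ is minimal. It suffices to show that no two of its blocks $J_1,J_2$ satisfy
\begin{equation}\label{eq:bad}
\nu_1<\nu_2\quad\text{and}\quad\nu_1'>\nu_2',
\end{equation}
where $\nu_k,\nu_k',\sigma_k$ are the invariants of $J_k$, for then the blocks can be ordered as required.

Suppose that \eqref{eq:bad} holds. Passing to duals preserves $w$ and \eqref{eq:bad}, so we may assume $\sigma_2\le\sigma_1$. As $\nu_2'<\nu_1'\le\nu_1<\nu_2$, the block $J_2$ is a plane, and $\nu_1+\nu_2>\sigma_2$. Let $y,z$ be a basis of $J_2$, let $x$ be a norm generator of $J_1$, and put $P=\OO(x+y)+\OO z$. The determinant
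\[
\delta=h(x+y)h(z)-\Nm h(y,z)
\]
of $P$ has order $\sigma_2$. Hence $P$ is modular with $\sigma(P)=\sigma_2$, and $J_1\perp J_2=P\perp P'$ for some $P'$. Comparing elementary divisors of Gram matrices shows that $P'$ is modular with $\sigma(P')=\sigma_1$.

Now $\nu(P)\le\ord h(x+y)=\nu_1<\nu_2$. The projection of $x$ to $P'$ has value $h(x)-h(x)^2h(z)/\delta$, of order $\nu_1$, so $\nu(P')\le\nu_1$. Each of $P$ and $P'$ is a block or an orthogonal sum of lines. Replacing $J_1\perp J_2$ by $P\perp P'$ therefore decreases $w$, a contradiction.
\end{proof}

For $a_1,\dots,a_m\in F^\times$, define $R_i$ and $\eps_i$ as in the introduction. We call the sequence, and also its \emph{symbol} $(R_i,\eps_i)_{1\le i\le m}$, \emph{admissible} if
\begin{gather}
R_i\le R_{i+2},\label{eq:A1}\\
R_{i+1}-R_i\ge-f,\quad\text{with $\eps_{i+1}=\eps_{i-1}$ in case of equality},\label{eq:A2}
\end{gather}
for all $i$. The equation $\eps_{i+1}=\eps_{i-1}$ means $\eta(-a_ia_{i+1})=1$, so a run of consecutive terms of an admissible sequence is admissible.

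\begin{lem}\label{lem:basic}
The sequences of values of good BONGs are exactly the admissible sequences. If $M\cong\bong{a_1,\dots,a_m}$ relative to $x_1,\dots,x_m$, then the following hold.
\begin{enumerate}
\item[\rm(i)] $\nu(M)=R_1$, $\sigma(M)=\min\{2R_1,R_1+R_2\}$ and $\ord\det M=\sum R_i$.
\item[\rm(ii)] $M\cap(Ex_1+\dots+Ex_i)\cong\bong{a_1,\dots,a_i}$.
\item[\rm(iii)] The projection of $M$ onto $Ex_i+\dots+Ex_m$ is $\bong{a_i,\dots,a_m}$.
\item[\rm(iv)] $M^\#\cong\bong{a_m^{-1},\dots,a_1^{-1}}$.
\end{enumerate}
\end{lem}
\begin{proof}
In a good splitting, the first $R_i$ of a block $J$ is $\nu(J)$ and the last is $\nu'(J)\le\nu(J)$. So $R_{i+1}<R_i$ holds exactly when $x_i,x_{i+1}$ belong to one plane, and \eqref{eq:A2} follows from Lemma \ref{lem:plane}. If $i+2$ is the first index of a block $J$, then $R_i\le\nu(J)=R_{i+2}$. Otherwise $i$ and $i+2$ are the last indices of consecutive blocks, and $R_i\le R_{i+2}$ because $\nu'$ is non-decreasing.

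Conversely, take an admissible sequence. By \eqref{eq:A1}, the pairs $\{i,i+1\}$ with $R_{i+1}<R_i$ are disjoint. Realize these pairs by planes, using Lemma \ref{lem:plane}, and the other terms by lines. The inequalities needed for a good splitting are either instances of \eqref{eq:A1}, or have the form $R_i\le R_{i+1}$ with $i,i+1$ in different blocks. So they hold.

Part (i) holds because $\nu$ and $\sigma=\nu+\nu'$ are smallest on the first block. In (ii) and (iii), some blocks are discarded and at most one plane is replaced by the line $\OO x_i$; the resulting splitting is again good. Part (iv) follows from \eqref{eq:dualblock} and Lemma \ref{lem:plane}(ii).
\end{proof}

\begin{lem}\label{lem:vector}
Let $M\cong\bong{a_1,\dots,a_m}$, and let $z\in M$ satisfy $h(z,M)=\PP^u$ with $u<R_1+R_2$. Then $\ord h(z)=u-R_1$.
\end{lem}
\begin{proof}
Since $\sigma(M)<R_1+R_2$, the first block is a line. Write $M=\OO x_1\perp M_1$ and $z=cx_1+z_1$. We have $\sigma(M_1)\ge R_1+R_2>u$, so $u=v(c)+2R_1$. Hence $\ord h(cx_1)=u-R_1<R_2\le\ord h(z_1)$.
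\end{proof}

\begin{lem}\label{lem:alt}
Suppose that an admissible symbol satisfies $R_1\ge t$. Then $R_i\ge t$ for odd $i$ and $R_i\ge t-f$ for even $i$. If $R_i=t-f$, then $i$ is even, $(R_1,\dots,R_i)=(t,t-f,\dots,t,t-f)$ and $\eps_i=1$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{eq:A1} and \eqref{eq:A2}. If $R_i=t-f$, then $i$ is even, and for each even $k\le i$ we get $R_k=t-f$ and $t\le R_{k-1}\le R_k+f=t$. Thus $\eps_k=\eps_{k-2}$ by \eqref{eq:A2}.
\end{proof}

Finally, in the notation of Theorem \ref{thm:main}, \eqref{eq:A2} gives
\[
R_{i+1}+R_{i+2}-S_{i-1}-S_i\ge2(R_{i+1}-S_i-f).
\]
Hence, if $R_{i+1}-S_i\ge f$ but $i$ is not critical, then
\begin{equation}\label{eq:exception}
R_{i+1}=S_{i-1}=R_{i+2}+f=S_i+f.
\end{equation}

\section{Necessary conditions for $N\rep M$}\label{sec:nec}
Let $M$ and $N$ be as in Theorem \ref{thm:main}, and let $x_1,\dots,x_m$ be the good BONG of $M$. The conditions at the index $i$ involve only the sublattice $\bong{b_1,\dots,b_i}$ of $N$. When checking them for $N\rep M$, we may and do assume that $n=i$ and $N\subseteq M$. Then $N^\#\cong\bong{b_i^{-1},\dots,b_1^{-1}}$, the dual being taken in $EN$.

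\begin{prop}\label{prop:nec1}
If $N\rep M$, then Theorem \ref{thm:main}(i) holds.
\end{prop}
\begin{proof}
Suppose $R_i>S_i$. Let $T\cong\bong{a_i,\dots,a_m}$ be the projection of $M$ onto $W=Ex_i+\dots+Ex_m$. Since $\dim W+\dim EN>m$, the space $W$ contains a primitive vector $z$ of $N$. Then $z\in T$ and $h(z,T)=h(z,M)$; write this ideal as $\PP^u$. The vector $z'=\Pi^{-u}z$ lies in $N^\#$, and $h(z',N^\#)=\PP^{-u}$ because $z$ is primitive in $N$. We have
\begin{equation}\label{eq:zz}
\ord h(z)\ge R_i>S_i,\qquad \ord h(z)-u=\ord h(z')\ge-S_i>-R_i.
\end{equation}
If $u<R_i+R_{i+1}$, then Lemma \ref{lem:vector} for $z\in T$ gives $\ord h(z)-u=-R_i$. If $-u<-S_i-S_{i-1}$, then the same lemma for $z'\in N^\#$ gives $\ord h(z)=S_i$. Both conclusions contradict \eqref{eq:zz}. Therefore $R_i+R_{i+1}\le u\le S_{i-1}+S_i$.
\end{proof}

Let $\nu,\sigma$ be integers with $\sigma\le2\nu\le\sigma+f$. We say that a hermitian matrix $A$, possibly singular, has \emph{type} $(\nu,\sigma)$ if its entries lie in $\PP^\sigma$ and its diagonal entries lie in $\pp^\nu$. By \eqref{eq:trace}, $CAC^*$ then has the same type for every matrix $C$ over $\OO$, where $C^*$ is the conjugate transpose.

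\begin{lem}\label{lem:det}
Let $A$ and $B$ be hermitian $k\times k$ matrices of types $(\nu_1,\sigma_1)$ and $(\nu_2,\sigma_2)$. If $\nu_1+\nu_2\ge f$ and $\sigma_1+\sigma_2>0$, then $\det(I-AB)\in\Nm E^\times$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write
\[
A=\begin{pmatrix}a&p^*\\p&A_1\end{pmatrix},\qquad B=\begin{pmatrix}b&q^*\\q&B_1\end{pmatrix},\qquad G=\begin{pmatrix}A&I\\I&B\end{pmatrix},
\]
with $a,b\in F$. Then $\det G=(-1)^k\det(I-AB)$. The principal submatrix of $G$ on the indices $1$ and $k+1$ has determinant $-\theta$, where $\theta=1-ab\in1+\pp^f$ is a norm. Its Schur complement is $\left(\begin{smallmatrix}A'&C\\C^*&B'\end{smallmatrix}\right)$, where
\[
A'=A_1+\theta^{-1}b\,pp^*,\qquad B'=B_1+\theta^{-1}a\,qq^*,\qquad C=I-\theta^{-1}pq^*.
\]
The entries of $b\,pp^*$ have $v\ge2\nu_2+2\sigma_1\ge\sigma_2+2\sigma_1>\sigma_1$. Its diagonal entries have order at least $\nu_2+\sigma_1\ge\nu_2+2\nu_1-f\ge\nu_1$. So $A'$ has type $(\nu_1,\sigma_1)$, and by symmetry $B'$ has type $(\nu_2,\sigma_2)$. Also $C\equiv I\pmod\PP$, so $A''=C^{-1}A'(C^{-1})^*$ has type $(\nu_1,\sigma_1)$. The lemma now follows from
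\[
\det(I-AB)=\theta\,\Nm(\det C)\,\det(I-A''B').\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nec2}
If $N\rep M$, then Theorem \ref{thm:main}(ii) holds.
\end{prop}
\begin{proof}
Let $i$ be critical. If $i=m$, then $EN=EM$ and the assertion is clear. Suppose $i<m$. Let $G$ be the Gram matrix of a basis of $N$. Write $G=G_1+B$, where $G_1$ and $B$ are the Gram matrices of the projections of this basis onto $U=Ex_1+\dots+Ex_i$ and onto $U^\perp$.

The matrix $A=G^{-1}$ is a Gram matrix of $N^\#$, and $B$ is a Gram matrix of vectors in $\bong{a_{i+1},\dots,a_m}$. By Lemma \ref{lem:basic} and \eqref{eq:ns}, they have the types given by
\begin{align*}
\nu_1&=-S_i,&\sigma_1&=\min\{-2S_i,\,-S_{i-1}-S_i\},\\
\nu_2&=R_{i+1},&\sigma_2&=\min\{2R_{i+1},\,R_{i+1}+R_{i+2}\}.
\end{align*}
We have $\nu_1+\nu_2\ge f$, and so $\sigma_1+\sigma_2\ge(2\nu_1-f)+(2\nu_2-f)\ge0$. If $\sigma_1+\sigma_2=0$, then $\sigma_1<2\nu_1$ and $\sigma_2<2\nu_2$, which gives $R_{i+1}+R_{i+2}=S_{i-1}+S_i$, contrary to \eqref{eq:critical}. Thus Lemma \ref{lem:det} applies, and
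\[
\det G_1=\det G\cdot\det(I-AB)\in\det G\cdot\Nm E^\times.
\]
In particular $G_1$ is the Gram matrix of a basis of $U$. Hence $\eta(a_1\cdots a_i)=\eta(\det G)=\eta(b_1\cdots b_i)$.
\end{proof}

\section{Elementary representations}\label{sec:suf}

\begin{lem}\label{lem:lift}
Let $x\in M$ and $y\in N$ be norm generators with $h(x)=h(y)$. Let $M_1$ and $N_1$ be the projections of $M$ onto $x^\perp$ and of $N$ onto $y^\perp$. If $N_1\rep M_1$, then $N\rep M$.
\end{lem}
\begin{proof}
After scaling the forms and embedding $EN$ in $EM$, we may assume that $y=x$, $h(x)=1$ and $N_1\subseteq M_1$. For $w\in N_1$, choose $c,c'\in E$ with $w+cx\in N$ and $w+c'x\in M$. Since $N\cap Ex=M\cap Ex=\OO x$, this defines additive maps $c,c':N_1\to E/\OO$. The values of $h$ on $M$ and on $N$ lie in $\OO_F$. Hence $\Tr(c\OO)$ and $\Tr(c'\OO)$ lie in $\OO_F$, so $c,c'\in\PP^{-f}$, and
\begin{equation}\label{eq:cc}
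\Nm c'-\Nm c=\Nm d+\Tr(\bar cd)\in\OO_F,\qquad\text{where } d=c'-c.
\end{equation}

Suppose that $v(d)=-k<0$. Then $\ord\Tr(\bar cd)=-k$, so \eqref{eq:trace} gives $\lfloor(v(c)+f-k)/2\rfloor\le-k$. This forces $k=1$ and $v(c)=-f$. Adjusting $c'$ modulo $\OO$, write $d=t/\Pi$ with $t\in\OO_F^\times$. Then \eqref{eq:cc} says that $t\equiv-\pi\Tr(\bar c/\Pi)\pmod\pp$. Thus at most one class $c'\ne c$ in $\PP^{-f}/\OO$ satisfies \eqref{eq:cc}. The element $\zeta=\bar\Pi/\Pi$ has norm $1$ and $v(\zeta-1)=f-1$, so $\zeta c$ is such a class. Hence $c'\equiv\zeta c\pmod\OO$.

We have shown that $N_1$ is the union of the kernels of $c'-c$ and $c'-\zeta c$. A group is not a union of two proper subgroups, so one of these maps is zero. Accordingly $N$ is carried into $M$ either by the identity, or by the isometry that fixes $x^\perp$ and sends $x$ to $\zeta x$.
\end{proof}

A representation between lattices of the same rank whose determinants have the same order is an isometry. So Lemmas \ref{lem:lift} and \ref{lem:basic} show, by induction on the rank, that $\bong{a_1,\dots,a_m}$ is determined up to isometry by the admissible sequence $a_1,\dots,a_m$.

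\begin{lem}\label{lem:replace}
Let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be admissible sequences that agree outside the indices $i,\dots,j$. If $\bong{b_i,\dots,b_j}\rep\bong{a_i,\dots,a_j}$, then $\bong{b_1,\dots,b_m}\rep\bong{a_1,\dots,a_m}$.
\end{lem}
\begin{proof}
Repeated use of Lemma \ref{lem:lift} gives $\bong{b_1,\dots,b_j}\rep\bong{a_1,\dots,a_j}$. By duality, $\bong{a_j^{-1},\dots,a_1^{-1}}\rep\bong{b_j^{-1},\dots,b_1^{-1}}$. Use Lemma \ref{lem:lift} again to put $a_m^{-1},\dots,a_{j+1}^{-1}$ in front of both sequences, and take duals once more.
\end{proof}

In particular, multiplying some $a_i$ by the norm of a unit does not change the isometry class. So each admissible symbol determines a lattice up to isometry.

\begin{lem}\label{lem:moves}
Let $M$ have symbol $(R_i,\eps_i)_{1\le i\le m}$.
\begin{enumerate}
\item[\rm(i)] If increasing one $R_i$ by $1$ gives an admissible symbol, then $M$ represents the lattice with that symbol.
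\item[\rm(ii)] If $R_{i+1}-R_i<f$, then changing the sign $\eps_i$ gives an admissible symbol of the same lattice $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Apply Lemma \ref{lem:replace} to $\langle\pi a_i\rangle\rep\langle a_i\rangle$.

(ii) The sign $\eps_i$ occurs in \eqref{eq:A2} only if $R_i-R_{i-1}=-f$ or $R_{i+2}-R_{i+1}=-f$. By \eqref{eq:A1}, either equation would give $R_{i+1}-R_i\ge f$. So the new symbol is admissible.

Choose $c\in E$ with $v(c)=f-1+R_i-R_{i+1}$ such that $u=1+\Nm(c)a_{i+1}/a_i\in1+\pp^{f-1}$ is not a norm. Since $v(c)\ge\max\{0,R_i-R_{i+1}\}$, the vector $cx_{i+1}$ lies in $J=\bong{a_i,a_{i+1}}$; when $J$ is a plane, this follows from Lemma \ref{lem:plane}(i). Thus $x=x_i+cx_{i+1}$ is a norm generator of $J$ with value $ua_i$. Comparing determinants, the projection of $J$ onto $x^\perp$ is $\langle u^{-1}a_{i+1}\rangle$. By Lemma \ref{lem:lift}, $\bong{ua_i,u^{-1}a_{i+1}}\rep J$. Now apply Lemma \ref{lem:replace}; the resulting representation is an isometry.
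\end{proof}

\begin{lem}\label{lem:index}
Let $M$ have symbol $(R_i,\eps_i)_{1\le i\le m}$, and let $j$ be odd. Suppose that $R_1=R_j=t<R_{j+2}$, that $R_2\ge t+2-f$, and that $\eps_i=1$ for all even $i<j$. Put $R_i'=R_i+(-1)^{i+1}$ for $i\le j$ and $R_i'=R_i$ for $i>j$. Then $(R_i',\eps_i)$ is the symbol of a lattice represented by $M$.
\end{lem}
\begin{proof}
The new symbol clearly satisfies \eqref{eq:A1}. For $i\le j$ we have $R'_{i+1}-R'_i\ge-f$, and equality is possible only for odd $i<j$, where $\eps_{i+1}=\eps_{i-1}=1$. So the symbol is admissible. By Lemma \ref{lem:replace}, we may assume $m=j$.

We have $\sigma(M)\ge2t+2-f$, so $\Tr h(M,M)\subseteq\pp^{t+1}$. Hence $x\mapsto\pi^{-t}h(x)\bmod\pp$ is the square of a non-zero linear map $M\to\OO/\PP$. Let $L$ be its kernel, and let $S_i=R_i(L)$ for some good BONG of $L$. Then $\sum S_i=\sum R_i+1$, and $S_i\ge t+1$ for odd $i$. For even $i<j$, either alternative of Theorem \ref{thm:main}(i), which holds for $L\subseteq M$ by Proposition \ref{prop:nec1}, gives
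\[
S_{i-1}+S_i\ge t+R_i=R_{i-1}+R_i.
\]
Adding these inequalities and $S_j\ge t+1$, we see that all of them are equalities. By \eqref{eq:A1}, $S_i=t+1$ for every odd $i$. Thus $S_i=R_i'$ for all $i$.

It remains to compare the signs. We have $\eps_j(L)=\eps_j$ because $EL=EM$. Let $i<j$ and $S_{i+1}-S_i\ge f$. If $i$ is odd, then $R_{i+1}-S_i>f$, so $i$ is critical for $(M,L)$ by \eqref{eq:exception}, and $\eps_i(L)=\eps_i$ by Proposition \ref{prop:nec2}. If $i$ is even, then $S_i\le t+1-f$, and $\eps_i(L)=1=\eps_i$ by Lemma \ref{lem:alt}. All other signs of $L$ can be adjusted by Lemma \ref{lem:moves}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section, (i) and (ii) refer to the conditions of Theorem \ref{thm:main}. They depend only on the symbols of the two lattices.

\begin{lem}\label{lem:descent}
Suppose that $n=m$, that $(M,N)$ satisfies {\rm(i)} and {\rm(ii)}, and that $R_1<S_1$. Then there is a lattice $M'\rep M$ of rank $m$, with symbol $(R_i',\eps_i')$, such that $(M',N)$ satisfies {\rm(i)} and {\rm(ii)} and $\sum R_i'>\sum R_i$.
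\end{lem}
\begin{proof}
Put $t=R_1$ and $\eps_i=\eps_i(M)$. By Lemma \ref{lem:alt},
\begin{equation}\label{eq:S}
S_i\ge t+1\ \text{ for odd $i$},\qquad S_i\ge t+1-f\ \text{ for even $i$}.
\end{equation}
The same lemma gives the following, for any $M'$.
\begin{itemize}
\item[(a)] If $R'_{i+1}\le t$, then $i$ is not critical for $(M',N)$.
\item[(b)] If $R'_{i+1}=t+1$ and $i$ is critical for $(M',N)$, then $i$ is even and $\eps_i(N)=1$.
\end{itemize}
Note also that the conditions at $i$ involve only $R'_i,R'_{i+1},R'_{i+2}$ and $\eps_i'$, and that (ii) does not involve $R_i'$.

Let $j$ be the largest odd index with $R_j=t$. By (a), no even $i<j$ is critical for $(M,N)$. If $R_2>t-f$, then $R_{i+1}-R_i<f$ for these $i$. In that case Lemma \ref{lem:moves}(ii) lets us prescribe the signs $\eps_i$ for even $i$ with $0<i<j$, without affecting the hypotheses.

\smallskip
\textbf{Case I: $R_2\ge t+2-f$.}
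Arrange that $\eps_i=1$ for even $i<j$, and let $M'$ be given by Lemma \ref{lem:index}. Condition (i) holds for odd $i\le j$ by \eqref{eq:S}. For even $i<j$ it is inherited from $M$, since $R_i'<R_i$ and $R'_i+R'_{i+1}=R_i+R_{i+1}$. For $i>j$ it is unchanged.

Condition (ii) is unchanged for $i\ge j$, and holds for even $i<j$ by (b). For odd $i<j$ we have $R'_{i+1}<R_{i+1}$ and $R'_{i+1}+R'_{i+2}=R_{i+1}+R_{i+2}$. So if such an $i$ is critical for $(M',N)$, it is critical for $(M,N)$, and (ii) is inherited.

\smallskip
In the remaining cases $R_2\in\{t-f,\,t+1-f\}$. Let $k$ be the largest even index with $R_k=R_2$.

\smallskip
\textbf{Case II: $R_2=t-f$, or $R_2=t+1-f$ and $j>k$.}
Here $R_i=t$ for odd $i<k$. Increase $R_k$ by $1$. The new symbol is admissible by the choice of $k$, and $M'\rep M$ by Lemma \ref{lem:moves}(i). Since $R_i'\le t$ for $i\le k$, no $i<k$ is critical, and (ii) is unchanged for $i\ge k$.

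Condition (i) is unchanged for $i>k$, and $R_i'\le S_i$ for $i<k$ by \eqref{eq:S}. At $i=k$, if $R_2=t-f$, then $R_k'=t+1-f\le S_k$. Otherwise $R_{k+1}=t$, and $R'_k+R'_{k+1}=2t+2-f\le S_{k-1}+S_k$.

\smallskip
\textbf{Case III: $R_2=t+1-f$, $j<k$, and either $j>1$ or $\eps_2=1$.}
We may assume $\eps_{j-1}=\eps_{j+1}$: for $j>1$ the sign $\eps_{j-1}$ can be prescribed, and for $j=1$ this is the hypothesis. Increase $R_j$ by $1$. Then $R'_{j+1}-R'_j=-f$, the new symbol is admissible, and $M'\rep M$ by Lemma \ref{lem:moves}(i).

We have $R_i'\le S_i$ for $i\le j$ by \eqref{eq:S}, and (i) is unchanged for $i>j$. Condition (ii) is unchanged for $i\ge j$, and no $i<j-1$ is critical by (a). If $j>1$, the index $j-1$ is not critical either, because $R'_j+R'_{j+1}=2t+2-f\le S_{j-2}+S_{j-1}$.

\smallskip
\textbf{Case IV: $R_2=t+1-f$, $j=1$ and $\eps_2=-1$.}
For odd $i$ with $1<i<k$ we have $t<R_i\le R_{i+1}+f=t+1$. Hence $R_i=t+1$ for these $i$, and $\eps_k=\eps_2=-1$ by \eqref{eq:A2}. Let
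\[
M'=\bong{a_3,\dots,a_k,\ \pi a_1,\ \pi a_2,\ a_{k+1},\dots,a_m}.
\]
The first $k$ orders of this sequence are
\[
t+1,\ t+1-f,\ \dots,\ t+1,\ t+1-f,\ t+1,\ t+2-f.
\]
It is admissible because $R_{k+1}\ge t+1$ and $R_{k+2}\ge t+2-f$. We have $\eps_i'=1$ for even $i<k$ and $\eps'_i=\eps_i$ for $i\ge k$. If $J$ denotes the plane $\bong{a_1,a_2}$, then $\bong{a_1,\dots,a_k}$ contains
\[
\bong{a_3,\dots,a_k}\perp\Pi J\cong\bong{a_3,\dots,a_k,\pi a_1,\pi a_2}.
\]
So $M'\rep M$ by Lemma \ref{lem:replace}.

Condition (ii) is unchanged for $i\ge k$ and holds for $i<k$ by (a) and (b). Condition (i) is unchanged for $i>k$ and holds for $i<k$ by \eqref{eq:S}. It remains to show $S_k\ge t+2-f$. If this fails, then Lemma \ref{lem:alt} gives $S_{k-1}=t+1$, $S_k=t+1-f$ and $\eps_k(N)=1$. The bounds on $R_{k+1}$ and $R_{k+2}$ above then show that $k$ is critical for $(M,N)$. Since $\eps_k=-1$, this contradicts (ii).
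\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is given by Propositions \ref{prop:nec1} and \ref{prop:nec2}. Assume now that (i) and (ii) hold.

If $n<m$, let $T$ be an integer larger than $R_1,\dots,R_m,S_1,\dots,S_n$. Replace $N$ by the rank $m$ lattice $N\perp\langle\pi^T,\dots,\pi^T,u\pi^T\rangle$, where the unit $u$ is chosen so that $\eps_m(N)=\eps_m(M)$. The conditions for $i\le n$ are unchanged. For $i>n$ we have $R_i\le S_i$, and only $i=m$ is critical. So we may assume $n=m$, and we use induction on $m$, starting from $m=0$.

Condition (i) gives $R_1\le S_1$ and $R_m\le S_m$. By \eqref{eq:A1} and \eqref{eq:A2}, it therefore forces $R_i\le S_m+f$ for all $i\le m$. So Lemma \ref{lem:descent} can be applied only finitely many times, and we may assume $R_1=S_1$. If $\eps_1(M)\ne\eps_1(N)$, then $1$ is not critical, so $R_2-R_1<f$ and we can change $\eps_1(M)$ by Lemma \ref{lem:moves}(ii). Thus we may assume $a_1=b_1$.

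By Lemma \ref{lem:lift} and induction, it suffices to verify (i) and (ii) for the pair $\bong{a_2,\dots,a_m}$, $\bong{b_2,\dots,b_m}$. Beyond its first index, these conditions coincide with those for $(M,N)$. At its first index they read
\[
R_2\le S_2,\qquad\text{and}\qquad \eps_2(M)=\eps_2(N)\ \text{ if }\ R_3-S_2\ge f.
\]
The first follows from (i) at $i=2$, since $R_3\ge R_1=S_1$. The second follows from (ii) if $2$ is critical for $(M,N)$. If $R_3-S_2\ge f$ and $2$ is not critical, then \eqref{eq:exception} gives $R_2\le R_4=S_2=S_1-f$. Hence $R_2-R_1=S_2-S_1=-f$, and $\eps_2(M)=\eps_2(N)=1$ by \eqref{eq:A2}.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
By Lemma \ref{lem:basic}(i), $M$ is integral when $R_1\ge0$, and classic when in addition $R_1+R_2\ge0$. In particular the lattices in the table lie in the stated classes, so (i) implies (ii).

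\textbf{(ii)$\Rightarrow$(iii).} Let $N$ be the first lattice in the row. In the integral case, its orders $S_i$ alternate between $0$ and $-f$. By Lemma \ref{lem:alt}, $R_i\ge0$ for odd $i$ and $R_i\ge-f$ for even $i$. So either alternative of Theorem \ref{thm:main}(i) gives $R_i=S_i$ for $i\le n$. In the classic case all $S_i$ are $0$. Then $R_1=0$, so all $R_i$ are non-negative, and again $R_i=S_i$ for $i\le n$.

If $n$ is odd, the two lattices in the row have the same orders and opposite signs $\eps_n$. So $n$ is not critical. Since $S_{n-1}\ne S_n+f$, \eqref{eq:exception} shows that $R_{n+1}<f$.

If $n$ is even, let $N$ be the second lattice in the row. In the integral case, $\eps_n(N)=-1$ while $\eps_n(M)=1$, so $n$ is not critical. Here $S_{n-1}=0$ and $S_n=1-f$, so \eqref{eq:exception} shows that $R_{n+1}<1$. In the classic case, $R_n=0>S_n$, so $R_n+R_{n+1}\le S_{n-1}+S_n=0$. Thus $R_{n+1}=0$ in both cases. As $R_{n+1}$ is finite for either parity, $m\ge n+1$.

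\textbf{(iii)$\Rightarrow$(i).} Let $N$ be integral (resp.\ classic) of rank $n$. For odd $i\le n$ we have $R_i=0\le S_i$ and $R_{i+1}<f$, so both conditions of Theorem \ref{thm:main} hold at $i$. Let $i\le n$ be even, so that $R_{i+1}=0$. In the integral case $R_i=-f\le S_i$; if $i$ is critical, then $S_i=-f$, and $\eps_i(N)=1=\eps_i(M)$ by Lemma \ref{lem:alt}. In the classic case $R_i+R_{i+1}=0\le S_{i-1}+S_i$, and $i$ is not critical because $2S_i\ge S_{i-1}+S_i-f\ge-f$. Hence $N\rep M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:springer}]
Let $e$ be the ramification index of $F'/F$. It is odd, so $F'/F$ and $E'/E$ are tame, and $E'/F'$ is a ramified quadratic extension. Transitivity of the different shows that the different exponent of $E'/F'$ is $f'=ef-e+1$. Its character is $\eta\circ\Nm_{F'/F}$, which restricts to $\eta$ on $F^\times$. Put $\theta=(e-1)/2$, and write $L'=L\otimes_\OO\OO_{E'}$ for a lattice $L$.

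Call a block $J$ \emph{extreme} if $\nu(J)-\nu'(J)=f$. For any block, $\sigma(J')=e\sigma(J)$, and \eqref{eq:trace} gives
\[
\nu(J')=\min\{e\nu(J),\ \lfloor(e\sigma(J)+f')/2\rfloor\}.
\]
So $J'$ is a block. Its invariants $(\nu,\nu')$ are $(e\nu(J)-\theta,\ e\nu'(J)+\theta)$ if $J$ is extreme, and $(e\nu(J),\ e\nu'(J))$ otherwise. Consider two consecutive blocks of a good splitting. If they have the same $\nu$ and the second is extreme, then so is the first. If they have the same $\nu'$ and the first is extreme, then so is the second. Since $\theta<e$, a good splitting therefore remains good over $E'$.

It follows that $R_i(M')=eR_i+\theta_i$, where $|\theta_i|\le\theta$ and $|\theta_i+\theta_{i+1}|\le\theta$. The good BONG needs to be changed only inside the extreme blocks, so $\eps_i(M')=\eps_i(M)$ unless $R_{i+1}=R_i-f$. The same holds for $N$. Hence, on passing to $E'$, each of the differences
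\[
R_i-S_i,\quad R_i+R_{i+1}-S_{i-1}-S_i,\quad R_{i+1}-S_i,\quad R_{i+1}+R_{i+2}-S_{i-1}-S_i
\]
is multiplied by $e$, up to an error of at most $e-1$. A positive difference stays positive, and a difference that is at least $f$ becomes at least $f'$. So Theorem \ref{thm:main}(i) for $(M',N')$ implies the same condition for $(M,N)$, and an index critical for $(M,N)$ is critical for $(M',N')$.

Let $i$ be critical for $(M,N)$. If $R_{i+1}=R_i-f$, then $R_i>S_i$ and $R_i+R_{i+1}\ge2S_i+3f>S_{i-1}+S_i$. If $i<n$ and $S_{i+1}=S_i-f$, then $R_{i+1}>S_{i+1}$ and $R_{i+1}+R_{i+2}\ge2S_i+f>S_i+S_{i+1}$. Both cases contradict Theorem \ref{thm:main}(i). Therefore
\[
\eps_i(M)=\eps_i(M')=\eps_i(N')=\eps_i(N),
\]
and $N\rep M$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
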